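\documentclass[leqno]{article}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\com}{{\mathbb C}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\E}{{\mathcal E}}
\renewcommand{\P}{{\mathcal P}}
\newcommand{\g}{\gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\ot}{\otimes}
\newcommand{\op}{\oplus}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\n}{\noindent}
\newcommand{\pf}{\noindent{\it Proof.~~}}
\newcommand{\cqd}{\hfill$\Box$\medskip}
\numberwithin{equation}{section}

\begin{document}

\title{Embedding of $C_q^n$ and $R_q^n$ into Schatten classes\\
of almost linear size}
\author{Claude}
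\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $1\le p<2$. We prove an operator space version, with almost linear
dimension, of the theorem of Kashin and Figiel--Lindenstrauss--Milman:
$C_p^n+R_p^n$ embeds completely isomorphically into $\ell_p^N$ with
$N=n^{1+o(1)}$.  We also show that every $n$-dimensional quotient of a
subspace of $C_p\op_pR_p$ embeds into $S_p^N$, $N\le n^{1+\eta}$, with
completely bounded distortion $O((\log 1/\eta)^{1/p-1/2})$ for large $n$.
This order is optimal for $OH_n$, $C_q^n$ and $R_q^n$ ($p<q\le2$).
The main tool is a quantum decoupling theorem whose seed length is
polylogarithmic in the number of qubits.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Junge \cite{J1} discovered that the operator Hilbert space $OH$ is completely
isomorphic to a subspace of a noncommutative $L_1$-space, and Pisier \cite{P3}
gave a shorter proof. Xu \cite{X1} then showed that for $1\le p<2$ every
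quotient of a subspace of $C_p\op_pR_p$ embeds completely isomorphically into a
noncommutative $L_p$-space, and that $C_q$ and $R_q$ are such quotients when
$p<q\le2$. Junge and Parcet \cite{JP} went on to embed all noncommutative
$L_q$-spaces. Unlike their Banach space models, the embeddings of $C_q$ and
$R_q$ cannot take place in a semifinite algebra \cite{P4,X1}.

The classical model for Junge's and Xu's theorems is the Gaussian embedding of
$\ell_2$ into $L_p$. Much of its usefulness comes from its finite dimensional
form, due to Kashin \cite{K} and to Figiel, Lindenstrauss and Milman
\cite{FLM}: for $p<2$ the space $\ell_2^n$ embeds into $\ell_p^N$ with $N$
proportional to $n$. To our knowledge no comparable statement has been available
for operator spaces. The Fermionic and tensor product constructions of
\cite{J2,HM,JP} use matrices of size at least exponential in $n$. Consider even
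the simplest space $C_p^n+R_p^n$, which is the span of $n$ Rademacher functions
in $L_p$ \cite{LP}. The fourth moment arguments of \cite{Ha,HM} embed it into
$\ell_p^N$ with $N$ of order $n^2$. They can go no further, since they also
embed $\ell_2^n$ into $\ell_4^N$. The usual random constructions rely on a net
in the unit sphere. They do not apply here, because a single embedding has to
work for matrix coefficients of every size.

\medskip

In this paper we determine the right exponent in these problems. Put
$$\nu(n)=2^{K(\log\log n)^3},$$
where $K$ is a universal constant. Our first result (Theorem~\ref{kashin}) is
that $C_p^n+R_p^n$ embeds into $\ell_p^N$ with $N\le n\nu(n)$, and with a
completely bounded distortion depending only on $p$. In other words, the
noncommutative Khintchine inequality for $n$ variables holds on a probability
space with $n^{1+o(1)}$ points.

Our second result concerns the spaces of \cite{J1,X1}. For an operator space $X$
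let $c_p(X,N)$ be the infimum of $\|u\|_{cb}\|u^{-1}\|_{cb}$ over all injective
linear maps $u:X\to S_p^N$. We will prove that for $1\le p<q\le2$ and all
$N\ge n\nu(n)$
\begin{equation}\label{main}
c_p(C_q^n,N)\approx c_p(R_q^n,N)\approx
\Big[\log\Big(2+\frac{\log n}{\log (N/n)}\Big)\Big]^{\frac1p-\frac12},
\end{equation}
with constants depending only on $p$ and $q$. The upper estimate holds for every
$n$-dimensional quotient of a subspace of $C_p\op_pR_p$. In particular, $OH_n$
embeds into $S_1^N$ with bounded distortion when $N=n^{1+\eta}$, for any fixed
$\eta>0$, but not when $N=n^{1+o(1)}$.

The random subspace is replaced by a result from quantum information theory,
proved in section~2. The decoupling theorem (cf. \cite{DBWR}) says that a random
unitary on $\ell$ qubits makes a subsystem of the appropriate size independent
of any environment. Its usual proofs use unitary 2-designs, and so a number of
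random bits at least proportional to $\ell$. The problem of finding a short seed
is discussed in \cite{BFW,BFSS}, and we know of no earlier solution. We show
that $O(\log^3\ell)$ random bits suffice.

The alternation of an uncertainty principle with a randomness extractor is due
to Indyk \cite{I}, who used it to embed $\ell_2^n$ explicitly into $\ell_1^N$.
Fawzi, Hayden and Sen \cite{FHS} turned it into uncertainty relations without an
environment. We use Trevisan's extractor \cite{T,RRV}, which is known to resist
quantum side information \cite{DPVR}. The new steps are an uncertainty principle
suited to an environment, the passage from classical to quantum outputs, and the
simultaneous control of rows and columns in section~3. Section~4 converts them
into Khintchine type inequalities.

The embeddings are deduced in section~5, where we also prove the lower estimate
in \eqref{main}. That estimate is a finite dimensional trace of the type III
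obstruction of \cite{P4,X1}, and it rests on the same factorization theorem. We
do not know whether $\nu(n)$ can be replaced by a constant in our first result.

\section{Preliminaries}

We refer to \cite{P1,P2} for operator spaces. Logarithms are to base $2$. The
letter $K$ denotes universal constants, which may change from line to line. The
constants implicit in $\lesssim$ and $\approx$ are universal unless a subscript
shows otherwise. The symbol $\EE$ is the average over a finite set. Throughout,
$$1\le p<2,\qquad \g=\frac1p-\frac12=\frac12-\frac1{p'} .$$

Hilbert spaces are finite dimensional unless otherwise stated, and have fixed
bases. We identify the space $M_{L,R}$ of matrices from $R$ to $L$ with
$L\ot R$. For $w=\sum_xe_x\ot w_x\in H\ot M_{L,R}$ we write
$$w^*w=\sum_xw_x^*w_x,\quad ww^*=\sum_xw_xw_x^*,\quad
\|w\|_{c,p}=\|(w^*w)^{1/2}\|_p,\quad \|w\|_{r,p}=\|(ww^*)^{1/2}\|_p .$$
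The same notation is used for other indices, and the index $\infty$ is omitted.
The Hilbert space norm is $\|w\|_2$. Operators on $L$ and $R$ multiply $w$
componentwise. Transposing the components exchanges rows and columns.

The norms $\|\ \|_{c,p}$ and $\|\ \|_{r,p}$ are those of $S_p[H_p^c]$ and
$S_p[H_p^r]$. They do not increase under contractions on $H$, and they differ
by a factor at most $(\dim H)^\g$ (see \cite[section~5]{X1}). Recall from
\cite{P1} that $\|u\|_{cb}=\sup_m\|I_{S_p^m}\ot u\|$, and that $S_p^m[\,\cdot\,]$
respects subspaces, quotients and $\ell_p$-sums.

A {\it density} is a positive matrix of trace at most $1$, and a {\it state} is a
density of trace $1$. We put $|B|=\dim B$ and $\pi_B=1_B/|B|$. Subscripts on a
density denote its marginals, that is, its partial traces. The marginals of a
vector $\psi\in H\ot L\ot R$ are those of the associated rank one operator. On
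$L$ and $H\ot L$ they are $\psi\psi^*$ and $[\psi_x\psi_{x'}^*]$. On $R$ and
$H\ot R$ they are the transposes of $\psi^*\psi$ and $[\psi_x^*\psi_{x'}]$. Hence
\begin{equation}\label{marg}
\psi=\rho^{1/2}w\ \Rightarrow\ \psi_{HL}\le\|w\|_c^2\,1\ot\rho,\qquad
\psi=w\om^{1/2}\ \Rightarrow\ \psi_{HR}\le\|w\|_r^2\,1\ot\om^t .
\end{equation}
If $V:H\to A\ot B\ot H'$ is an isometry, we regard $Vw$ as an element of
$H'\ot M_{A\ot L,\,B\ot R}$. Since $\|X\|\le|A|\,\|\Tr_AX\|$ for $X\ge0$,
\begin{equation}\label{triv}
\|Vw\|_r\le|A|^{1/2}\|w\|_r,\qquad \|Vw\|_c\le|B|^{1/2}\|w\|_c .
\end{equation}

We will repeatedly split a tensor by the following familiar Schur multipliers.
Let $\xi\ge0$ act on $L$, and let $\om>0$ act on $R$. In their eigenbases, let
$F(\xi,\om)$ and $G(\xi,\om)$ multiply the entry corresponding to the
eigenvalues $(s,t)$ by $s/(s+t)$ and $\sqrt{st}/(s+t)$ respectively.

\begin{lem}\label{split}
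Let $\mu>0$, $F=F(\xi,\mu^2\om)$ and $G=G(\xi,\mu^2\om)$. Then $0\le F\le1$ on
the Hilbert--Schmidt class, and
$$F(v\om^{1/2})=\mu^{-1}\xi^{1/2}(Gv),\quad
(1-F)(\xi^{1/2}v)=\mu(Gv)\om^{1/2},\quad
\|F\psi\|_2\le\frac1{2\mu}\|\xi^{1/2}\psi\om^{-1/2}\|_2 .$$
Moreover, with the convention $0^{is}=0$,
\begin{equation}\label{G}
Gv=\frac12\int_{\mathbb R}\mu^{-2is}\,\xi^{is}v\om^{-is}\,\frac{ds}{\cosh\pi s}.
\end{equation}
Thus $G$ has norm at most $1/2$ for the row, column and operator norms.
\end{lem}

\pf All formulas are checked entry by entry. The last one is the identity
$\int e^{isx}(\cosh\pi s)^{-1}ds=(\cosh (x/2))^{-1}$.\cqd

Part i) of the next lemma is a form of a standard smoothing argument
(cf. \cite{DR}).

\begin{lem}\label{glue}
\begin{enumerate}[\rm i)]
\item Let $\om>0$ and $\psi=w\om^{1/2}$. Suppose $\|\psi^*\psi-\om_0\|_1\le\e$
for some $0\le\om_0\le\om$. Then there is a contraction $h$ on $R$ such that
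$\|wh\|_c\le1$ and $\|\psi-wh\om^{1/2}\|_2\le\e^{1/2}$.
\item Let $Z=Y_1+E_1=Y_2+E_2$ be matrices with $\|Y_1\|,\|Y_2\|\le D$. Then
$Z=Y+E$ with $\|Y\|\le4D$, $E^*E\le4E_1^*E_1$ and $EE^*\le4E_2E_2^*$.
\end{enumerate}
\end{lem}

\pf i) We have $w^*w\le1+b$ with $b\ge0$ and $\Tr(\om b)\le\e$. Take
$h=(1+b)^{-1/2}$, and note that $(1-h)(1+b)(1-h)\le b$.

ii) Let $P$ and $Q$ be the spectral projections of $|E_1|$ and $|E_2^*|$ for
$(D,\infty)$. Put $E=QZP$. Then $Y=Z(1-P)+(1-Q)ZP$ has norm at most $4D$. For
any vector $\zeta$,
$$\|ZP\zeta\|\le D\|P\zeta\|+\|E_1P\zeta\|\le2\|E_1\zeta\|.$$
The same argument applies to the adjoints.\cqd

We also need three standard facts.
\begin{enumerate}[a)]
\item In $\com^{2^\ell}$ there are $2^\ell+1$ orthonormal bases such that
$|\la e,e'\ra|^2=2^{-\ell}$ whenever $e,e'$ belong to different bases \cite{WF}.
\item If $k\ge4\ell/\eta^2$, there are $v_1,\dots,v_k\in\FF_2^\ell$ such that
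$|\EE_i(-1)^{v_i\cdot x}|\le\eta$ for all $x\ne0$. Such a family is called
{\it $\eta$-biased}. A random choice works, by Hoeffding's inequality.
\item There are $k$ symmetric random signs, any four of which are independent,
on a uniform probability space with $O(k^2)$ points \cite{AS}.
\end{enumerate}

\section{Decoupling with few unitaries}

Let $(V_y)_{y\in\FF_2^d}$ be isometries from $H$ into a Hilbert space having $B$
as a tensor factor. We call $d$ the {\it seed length}. We say that the family
{\it $(\kappa,\e)$-decouples} $B$ if
$$\EE_y\big\|(V_y\rho V_y^*)_{BR}-\pi_B\ot\rho_R\big\|_1\le\e$$
for every $R$ and all densities $\rho$ on $H\ot R$ and $\om$ on $R$ with
$\rho\le\kappa\,1\ot\om$. The hypothesis says that the conditional min-entropy
of $H$ given $R$ is at least $-\log\kappa$. There is no restriction on $\dim R$.

\begin{thm}\label{dec}
Let $\ell\ge2$, $|k|\le\ell$ and $0<\e\le1/2$. Let $m\ge0$ be an integer with
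$$m\le\frac{\ell+k}2-K\log\frac\ell\e .$$
Then there is a family of unitaries $\com^{2^\ell}\to B\ot H'$, $|B|=2^m$, which
$(2^{-k},\e)$-decouples $B$ and has seed length
$\lesssim\log\ell\,\log^2(\ell/\e)$.
\end{thm}

We need two lemmas. The first is an uncertainty principle. It says that in most
of the unbiased bases, after a small perturbation, no coordinate can be
predicted from $R$. Compare \cite{BCCRR} for two bases and the von Neumann
entropy.

\begin{lem}\label{uncert}
Let $\dim H=2^\ell$, $\delta>0$ and $\beta=2^{-\delta/4}$. Let $(e_x^\theta)_x$,
$1\le\theta\le M$, be mutually unbiased bases of $H$. Let $\psi=w\om^{1/2}$,
where $\om$ is an invertible density, $\|\psi\|_2\le1$ and
$\|w\|_r^2\le2^{\ell-\delta}$. Then there are a density $\om'$ and decompositions
$\psi=g^\theta+b^\theta$, $g^\theta=\sum_xe_x^\theta\ot g_x^\theta$, such that
$$\|g^\theta\|_2\le1,\qquad (g_x^{\theta})^*g_x^\theta\le5\beta\om',\qquad
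\EE_\theta\|b^\theta\|_2^2\le(M^{-1}+\beta)^{1/2}.$$
\end{lem}

\pf Put $\Omega=\om+\psi^*\psi$ and $\om'=\Omega/2$. Then $\psi=v\Omega^{1/2}$
with $\|v\|_c\le1$. In this proof tensors are viewed as operators from $R$ to
$H\ot L$.

Fix $\theta$ and expand in the corresponding basis. Let $P_x$ be the spectral
projection of $w_xw_x^*$ for $(\beta,\infty)$. Then
$\sum_xP_x\le2^{\ell-\delta}/\beta$. Consider the block diagonal operators
$$\Pi_\theta=\bigoplus_xP_x,\qquad \xi_\theta=\bigoplus_xP_x\psi_x\psi_x^*P_x .$$
Let $F=F(\xi_\theta,\beta\Omega)$, $b^\theta=F\psi$ and $g^\theta=(1-F)\psi$.
Since $\xi_\theta$ is supported by $\Pi_\theta$,
$$g^\theta=(1-\Pi_\theta)\psi+(1-F)\Pi_\theta\psi .$$
We have $\|(1-P_x)w_x\|\le\beta^{1/2}$. Also $\Pi_\theta\psi=\xi_\theta^{1/2}u$,
where each $u_x$ is a contraction. By Lemma~\ref{split}, applied in each block,
$\|g_x^\theta\Omega^{-1/2}\|\le\frac32\beta^{1/2}$. This proves the assertions on
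$g^\theta$.

The same lemma gives $b^\theta=\beta^{-1/2}\xi_\theta^{1/2}(Gv)$ with
$\|Gv\|\le1$. In particular $\Pi_\theta b^\theta=b^\theta$. For
$\theta'\ne\theta$, unbiasedness yields
$$|\la b^{\theta'},b^\theta\ra|^2\le\|\Pi_{\theta'}b^\theta\|_2^2
\le\beta^{-1}\Tr(\Pi_{\theta'}\xi_\theta)
\le\beta^{-1}\,2^{-\ell}\,\frac{2^{\ell-\delta}}\beta=\beta^2 .$$
Finally, $F^2\le F$ implies
$$\EE_\theta\|b^\theta\|_2^2\le\la\psi,\EE_\theta b^\theta\ra
\le\|\EE_\theta b^\theta\|_2\le(M^{-1}+\beta)^{1/2}.$$
The lemma is proved.\cqd

The second lemma is a linear form of Trevisan's extractor with the weak designs
of \cite{RRV}. A statement of this kind is proved in \cite{DPVR}. We include a
direct proof of the version we use.

\begin{lem}\label{trev}
Let $\ell\ge2$, $1\le c\le\ell$ and $0<\eta\le1/2$. There are linear maps
$A_y:\FF_2^\ell\to\FF_2^c$, $y\in\FF_2^d$, with $d\lesssim\log^2(\ell/\eta)$ and
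the following property. If $\om$ and $\rho=\sum_{x\in\FF_2^\ell}\rho_x$ are
densities and $0\le\rho_x\le\beta\om$, then
$$\EE_y\sum_{t\in\FF_2^c}\Big\|\sum_{A_yx=t}\rho_x-2^{-c}\rho\Big\|_1
\le2c\,(8^c\beta+\eta)^{1/2}.$$
\end{lem}

\pf Take an $\eta$-biased family $(v_u)_{u\in\FF_2^s}$ in $\FF_2^\ell$ with
$s\lesssim\log(\ell/\eta)$. Choose successively graphs $S_1,\dots,S_c$ of maps
from $\{1,\dots,s\}$ to itself such that $\sum_{j<i}2^{|S_i\cap S_j|}\le3c$. This
is possible because, for a random $S_i$, each term has mean $(1+1/s)^s\le3$. Let
$d=s^2$ and $(A_yx)_i=v_{y|S_i}\cdot x$.

Replace the output bits one at a time by uniform bits. The quantity to be
estimated is then at most
$$\sum_{i=1}^c\EE_y\sum_{t\in\FF_2^{i-1}}
\Big\|\sum_{(A_yx)_{<i}=t}(-1)^{(A_yx)_i}\rho_x\Big\|_1 .$$
Fix $i$ and the coordinates of $y$ outside $S_i$. As $u=y|S_i$ varies, the first
$i-1$ rows of $A_y$ run through at most $3c$ linear forms in all. The values of
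these forms partition $\FF_2^\ell$ into $m\le8^c$ cells $Q$, independently of
$u$. So it suffices to estimate $\sum_Q\EE_u\|X_{Q,u}\|_1$, where
$X_{Q,u}=\sum_{x\in Q}(-1)^{v_u\cdot x}\rho_x$.

We may assume $\om$ invertible. Put $\rho_Q=\sum_{x\in Q}\rho_x$,
$\sigma_Q=\rho_Q+\om/m$ and $\tilde X=\sigma_Q^{-1/4}X\sigma_Q^{-1/4}$. The
numbers $\Tr(\tilde\rho_x\tilde\rho_{x'})$ are nonnegative. Hence
$$\EE_u\|\tilde X_{Q,u}\|_2^2\le\sum_{x\in Q}\|\tilde\rho_x\|_2^2
+\eta\|\tilde\rho_Q\|_2^2\le(m\beta+\eta)\Tr\rho_Q .$$
By H\"older's inequality, $\|X\|_1^2\le\Tr\sigma_Q\,\|\tilde X\|_2^2$. Thus
$\EE_u\|X_{Q,u}\|_1\le(m\beta+\eta)^{1/2}\Tr\sigma_Q$. It remains to note that
$\sum_Q\Tr\sigma_Q\le2$.\cqd

\begin{prop}\label{onestep}
Let $\dim H=2^\ell$, $\ell\ge2$, $0<\e\le1/2$ and
$K\log(\ell/\e)\le\delta\le2\ell$. Let $|B|=2^c$ and $|H'|=2^{\ell-c}$. The
following families exist, with seed length $\lesssim\log^2(\ell/\e)$.
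\begin{enumerate}[\rm i)]
\item If $c\le\delta/20$: isometries $H\to B\ot B\ot H'$, with range
${\rm span}\{e_t\ot e_t\}\ot H'$, which $(2^{\ell-\delta},\e)$-decouple each of
the two copies of $B$.
\item If $c\le\delta/22$: unitaries $H\to B\ot H'$ which
$(2^{\ell-\delta},\e)$-decouple $B$.
\end{enumerate}
\end{prop}

\pf i) Take $M$ unbiased bases indexed by $\FF_2^\ell$, where $M$ is a power of
$2$, and take the maps $A_y$ of Lemma~\ref{trev}. If $A_y$ is onto, complete it
to a linear bijection $(A_y,A_y')$ of $\FF_2^\ell$, and define
$$U_{\theta,y}\,e_x^\theta=e_{A_yx}\ot e_{A_y'x}\in B\ot H'.$$
Otherwise let $U_{\theta,y}$ be any unitary. The isometry $V_{\theta,y}$ is
$U_{\theta,y}$ followed by $e_t\mapsto e_t\ot e_t$.

Let $\beta=2^{-\delta/4}$ and $\e_1=2c(5\cdot8^c\beta+\eta)^{1/2}$. Applying
Lemma~\ref{trev} to the scalars $\rho_x=2^{-\ell}\le\beta$, we see that $A_y$
fails to be onto with probability at most $\e_1$.

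Now let $\rho\le2^{\ell-\delta}1\ot\om^t$. By perturbation, assume $\om$
invertible. Let $\psi_x$ be the block columns of $(\rho^t)^{1/2}$. Then
$\psi_{HR}=\rho$, and $\psi$ satisfies the hypothesis of Lemma~\ref{uncert}.
Replacing $\psi$ by $g^\theta$ changes the decoupling error by at most
$4\|b^\theta\|_2$. If $A_y$ is onto, the marginal of $V_{\theta,y}g^\theta$ on
$B\ot R$ is block diagonal, with blocks
$\sum_{A_yx=t}((g_x^{\theta})^*g_x^\theta)^t$. Hence the average error is at most
$$4(M^{-1}+\beta)^{1/4}+3\e_1 .$$
Since $8^c\beta\le2^{-\delta/10}$, this is at most $\e$ for suitable
$M\approx\e^{-4}$ and $\eta\approx(\e/\ell)^2$, provided $K$ is large. The
hypothesis on $\delta$ also ensures $M\le2^\ell$.

ii) Let $\rho\le2^{\ell-\delta}1\ot\om$. Apply one of the unitaries $U$ just
constructed, with error $\e/2$, and call the result $\rho'$. Then
\begin{equation}\label{chain}
\rho'\le2^{(\ell-c)-(\delta-2c)}\,1_{H'}\ot(\pi_B\ot\om).
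\end{equation}
As $c\le(\delta-2c)/20$, we can apply the construction again, with an independent
seed and with $B\ot R$ in place of $R$. This gives unitaries $H'\to B'\ot H''$
with $|B'|=2^c$. Let $\rho'_s$, $s\in\FF_2^c$, be the diagonal blocks of the
resulting marginal on $B'\ot B\ot R$. On average,
$$\sum_s\|\rho'_s-2^{-c}\rho'_{BR}\|_1\le\e/2 .$$
Finally, multiply $e_t\ot e_s\in B\ot B'$ by $(-1)^{t\cdot s}$. The marginal on
$B\ot R$ becomes $\sum_sD_s\rho'_sD_s$, where $D_se_t=(-1)^{t\cdot s}e_t$. On
average this is within $\e/2$ of $\EE_sD_s\rho'_{BR}D_s$, which is the block
diagonal part of $\rho'_{BR}$. By i), the latter is on average within $\e/2$ of
$\pi_B\ot\rho_R$.\cqd

\n{\it Proof of Theorem~\ref{dec}.} Start with $\delta=\ell+k$, and apply
Proposition~\ref{onestep}, ii) with $c=\lfloor\delta/22\rfloor$. Add the
extracted factor to $R$. By \eqref{chain} we can repeat the operation on $H'$,
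with $\delta-2c$ in place of $\delta$. Use the error $\e/\ell$ at each step, and
stop when $\delta\lesssim\log(\ell/\e)$. There are $O(\log\ell)$ steps, and at
most $\ell$ of them. By the triangle inequality, the tensor product of the
extracted factors is decoupled with error $\e$. It has at least $m$ qubits, and
we keep $m$ of them.\cqd

\section{A truncation}

From now on $\ell$ is larger than a universal constant. If $X$ is a function on
$\FF_2^d$ with values in $M_{2^b}\ot M_{R,R}$, we denote by $\E X\in M_{R,R}$ the
average of its normalized partial traces. The next theorem arranges the
components of a tensor in a matrix which is bounded up to a small error. Its
point is that the matrix has no more entries than the tensor has components.
Truncations of this form were introduced by Haagerup and Musat \cite{HM}, who
obtained them from fourth moments.

\begin{thm}\label{trunc}
Let $0\le a,b\le2\ell$ be integers. There are isometries $U_y$, $y\in\FF_2^d$,
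from $H=\com^{2^{a+b}}$ into the $2^a\times2^b$ Hilbert--Schmidt matrices, with
$d\lesssim\log^3\ell$ and the following property. If $z\in H\ot M_{L,R}$
satisfies $\|z\|_c^2\le2^b$ and $\|z\|_r^2\le2^a$, then the function
$Z(y)=U_yz$ can be written as $Z=Y+E$ with
$$\sup_y\|Y(y)\|\le D=2^{K\log^2\ell},\qquad
\|\E(E^*E)\|\le\ell^{-2},\qquad \|\E(EE^*)\|\le\ell^{-2}.$$
If $a=b$, the same holds for $H=\com^{2^a}$ and isometries into the diagonal
matrices.
\end{thm}

We will move qubits from $H$ to the rows or to the columns in several steps.
Decoupling controls the side on which a given weight acts. The following lemma
shows that the opposite side can be controlled at the same time.

\begin{lem}\label{step}
Let $V_y:H\to A\ot B\ot H'$ be isometries which $(\kappa,\e)$-decouple $A$ and
also $B$, where $\e\le1$. Let $\om$ be an invertible state on $R$. Suppose
$$\|w\|_c\le1,\qquad\|w\|_r\le\lambda,\qquad
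\max(\lambda^2,\,|A|^2\lambda^{-2})\le\kappa .$$
Put $\om'=\pi_B\ot\om$ and $\lambda'=\lambda(|B|/|A|)^{1/2}$. Then there are
$w_y\in H'\ot M_{A\ot L,\,B\ot R}$ such that
$$\|w_y\|_c\le1,\qquad \|w_y\|_r\le\e^{-1/2}\lambda',\qquad
\EE_y\|V_yw\om^{1/2}-w_y\om'^{1/2}\|_2\lesssim\e^{1/4}.$$
\end{lem}

\pf Let $\psi=w\om^{1/2}$ and $\rho=\psi\psi^*$. Write $\psi=\rho^{1/2}v$ with
$\|v\|_r\le1$. Put $\mu=\lambda/|A|$ and $F=F(\rho,\mu^2\om)$. Then
$\psi=\psi_1+\psi_2$, where
$$\psi_1=F\psi=\mu^{-1}\rho^{1/2}(Gw),\qquad \psi_2=\mu(Gv)\om^{1/2}.$$
The second term needs no decoupling, since \eqref{triv} gives
$$\|(V_y\psi_2)\om'^{-1/2}\|_r\le\mu(|A||B|)^{1/2}/2=\lambda'/2 .$$

For the first term, $\|\psi_1\|_2\le1$ and $\psi_1=w_1\om^{1/2}$, where
$w_1=w-\mu Gv$ satisfies $\|w_1\|_r\le2\lambda$. By \eqref{marg} and
$\mu^{-2}\le\kappa$, the factor $A$ is decoupled from $L$ for $\psi_1$. Put
$\rho_1=\psi_1\psi_1^*$ and $\rho'=\pi_A\ot\rho_1$. Then
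$(V_y\psi_1)(V_y\psi_1)^*$ is on average within $\e$ of $\rho'$ in trace norm.
Polar decomposition and the Powers--St{\o}rmer inequality give $v_y$ with
$$\|v_y\|_r\le1,\qquad \EE_y\|V_y\psi_1-\rho'^{1/2}v_y\|_2\le\e^{1/2}.$$
Let $t=\e^{-1/2}$, and let $F',G'$ be the multipliers associated with
$(\rho',(t\lambda')^2\om')$. Then
$$V_y\psi_1=t\lambda'(G'v_y)\om'^{1/2}+e_y,\qquad
e_y=F'V_y\psi_1+(1-F')(V_y\psi_1-\rho'^{1/2}v_y).$$
By Lemma~\ref{split},
$$\|F'V_y\psi_1\|_2\le\frac1{2t\lambda'}\|\rho'^{1/2}(V_y\psi_1)\om'^{-1/2}\|_2
=\frac1{2t\lambda}\|\rho_1^{1/2}w_1\|_2\le\frac1t .$$
Therefore $V_y\psi=\tilde w_y\om'^{1/2}+e_y$, where
$\|\tilde w_y\|_r\le t\lambda'$, $\|e_y\|_2\le3$ and
$\EE_y\|e_y\|_2\le2\e^{1/2}$.

It remains to restore the column bound. By \eqref{marg} and
$\lambda^2\le\kappa$, the factor $B$ is decoupled from $R$ for $\psi$. So
$(V_y\psi)^*(V_y\psi)$ is on average within $\e$ of
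$\pi_B\ot\psi^*\psi\le\om'$. The same then holds for $\tilde w_y\om'^{1/2}$ in
place of $V_y\psi$, with error $O(\e^{1/2})$. We conclude by
Lemma~\ref{glue}, i), since right multiplication by a contraction does not
increase the row norm.\cqd

\n{\it Proof of Theorem~\ref{trunc}.} Put $\e=\ell^{-12}$ and $t=\e^{-1/2}$. We
construct $U_y$ in steps, keeping track of a pair $(a',b')$ which is initially
$(a,b)$. The space $H'$ still to be treated has dimension $2^{a'+b'}$ in the
matrix case. In the diagonal case $a'=b'$, and it has dimension $2^{a'}$.

Let $m=\min(a',b')$. Apply Proposition~\ref{onestep} to $H'$, with a new seed,
$\delta=m/2$ and $c=\lfloor m/50\rfloor$.
\begin{itemize}
\item In the matrix case use ii). If $a'\le b'$, the extracted factor is $A$, we
put $B=\com$, and $a'$ decreases by $c$. Otherwise the extracted factor is $B$,
we put $A=\com$, and $b'$ decreases by $c$.
\item In the diagonal case use i). The two copies are $A$ and $B$, and both $a'$
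and $b'$ decrease by $c$.
\end{itemize}
In all cases $A$ and $B$ are $(\kappa,\e)$-decoupled with
$\kappa=2^{|a'-b'|+m/2}$. The number of steps is at most $S=O(\log\ell)$. Thus
we may choose $m_0\approx\log^2\ell$ so large that $t^{2S}\le2^{m_0/2}$ and the
proposition applies whenever $m>m_0$. We stop as soon as $m\le m_0$. The
remaining $H'$ is then identified, by an isometry $V$, with the
$2^{a'}\times2^{b'}$ matrices, respectively the diagonal ones. The composition of
all these maps is $U_y$. Its seed length is $O(\log^3\ell)$.

Fix $z$ and an invertible state $\om$ on $R$. Apply Lemma~\ref{step} repeatedly,
starting from $w=2^{-b/2}z$. After $s$ steps we use $\lambda=t^s2^{(a'-b')/2}$.
The hypothesis of the lemma holds because $t^{2s}\le2^{m/2}$ and
$|A|^2\le2^{m/2}$. The errors add up, since all later maps are isometries.

At the end we have a tensor $w'$, depending on $y$, with $\|w'\|_c\le1$ and
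$\|w'\|_r\le t^S2^{(a'-b')/2}$. Put $Y_1=2^{b'/2}Vw'$. By \eqref{triv},
$\|Y_1\|\le D_0=2^{m_0}t^S$. With $E_1=Z-Y_1$, the total error is
$2^{-b/2}\|E_1(y)\om^{1/2}\|_2$. It is at most $2$ for each $y$, and its mean is
$O(S\e^{1/4})$. Hence
$$\Tr\big(\om\,\E(E_1^*E_1)\big)\lesssim\ell^{-3}\log\ell .$$

The hypotheses on the steps are symmetric in $A$ and $B$. So we may apply the
same argument to the transpose of $z$, with the same isometries. For an
invertible state $\sigma$ on $L$ we get $Z=Y_2+E_2$ with $\|Y_2\|\le D_0$ and
$\Tr(\sigma\,\E(E_2E_2^*))\lesssim\ell^{-3}\log\ell$. By Lemma~\ref{glue}, ii),
$Z=Y+E$ with $\|Y\|\le4D_0$ and
$$\Tr\big(\om\,\E(E^*E)\big)+\Tr\big(\sigma\,\E(EE^*)\big)\le\ell^{-2}.$$
The left side is continuous, convex in $Y$ and affine in $(\om,\sigma)$. By the
minimax theorem, one $Y$ works for all pairs of states.\cqd

\section{Noncommutative Khintchine inequalities}

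We now remove the factor $D$ and combine blocks of different shapes. Call a
nonempty set $\P$ of pairs of integers $(a,b)\in[0,2\ell]^2$ a {\it pattern} if
$a+b\ge\ell$ on $\P$ and there is an integer $M$ such that
\begin{itemize}
\item each element of $J=\{a-b:(a,b)\in\P\}$ comes from exactly $M$ pairs;
\item each of $a$ and $b$ takes at most $3M$ values on $\P$.
\end{itemize}
Let $h(\P)$ be the largest coordinate occurring in $\P$. Let $H_J$ be the direct
sum of copies $H_j$, $j\in J$, of $\com^{2^\ell}$. For
$x=(x_j)\in H_J\ot M_{L,R}$ define
\begin{equation}\label{Kf}
\tn{x}=\inf\big\{\|(x'_j)_j\|_{c,p}+\|(2^{j\g}x''_j)_j\|_{r,p}\ :\ x=x'+x''\big\}.
\end{equation}
This is the norm which appears in the Khintchine inequality for generalized
circular systems \cite{X1,X2}. We realize it with small matrices.

\begin{thm}\label{khin}
Let $1\le p<2$, $\ell\ge\ell_0(p)$, and let $\P$ be a pattern. There is a linear
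map $u:H_J\to S_p^N$, with $N\le2^{h(\P)+K\log^3\ell}$, such that
$$\|u(x)\|_p\approx_p\tn{x}$$
for all $L,R$ and all $x\in H_J\ot M_{L,R}$. If $\P=\{(\ell,\ell)\}$, then $u$
can be chosen with values in the diagonal matrices.
\end{thm}

We first define $u$. For $(a,b)\in\P$ take the isometries $U^{ab}_y$ of
Theorem~\ref{trunc}, with a common seed length $d$, and restrict them to
$\com^{2^\ell}$. If $\P=\{(\ell,\ell)\}$, take the diagonal ones.

Let $\Gamma=\FF_2^d\times\FF_2^{2\ell}\times\FF_2^{2\ell}$. For
$g=(g^0,g^1,g^2)\in\Gamma$ let
$P_g^a=\bigotimes_{i\le a}\sigma_1^{g_i^1}\sigma_3^{g_i^2}$, where
$\sigma_1,\sigma_3$ are the real Pauli matrices. On functions with values in the
$2^a\times2^b$ matrices put
$$(T_gZ)(y)=P_g^a\,Z(y+g^0)\,(P_g^{b})^* .$$
These maps respect products and adjoints. For $a=b$ they preserve diagonal
matrices. They are then also diagonalized by the products of Walsh functions and
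Pauli matrices, and each nonconstant such product corresponds to a nontrivial
character of $\Gamma$. Let $g_1,\dots,g_k$ be $\eta$-biased in $\Gamma$, with
$\eta=(\ell D^2)^{-1}$ and $k\lesssim(d+\ell)\eta^{-2}$. As in \cite{AmS}, it
follows that for functions $X$ with square matrix values and arbitrary
coefficients
\begin{equation}\label{exp}
\|\EE_iT_{g_i}X-1\ot\E X\|_2\le\eta\|X\|_2 .
\end{equation}
Here the norms are taken with respect to $\EE_y\ot\Tr$.

Let $\e_{abi}$ be 4-wise independent signs, independent of $y$. The underlying
probability space $\Theta$, which includes $y$, has at most $2^{K\log^3\ell}$
points. For $x\in H_J$ let $\Xi(x)$ be the random block matrix from
$\bigoplus_b\com^{2^b}$ to $\bigoplus_a\com^{2^a}$ whose blocks are
$$\Xi(x)_{ab}=k^{-1/2}\sum_{i=1}^k\e_{abi}\,T_{g_i}(U^{ab}x_{a-b}),
\qquad(a,b)\in\P,$$
and zero outside $\P$. Norms of such block matrices are taken with respect to the
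trace $\tau=M^{-1}\EE_\Theta\ot\Tr$. Then $\Xi$ is an isometry into $L_2(\tau)$.
Let $\Delta_1=\bigoplus_a2^{-a}1_{2^a}$ and $\Delta_2=\bigoplus_b2^{-b}1_{2^b}$.
We have $\tau(\Delta_1),\tau(\Delta_2)\le3$, and
\begin{equation}\label{mod}
\Xi(x)\Delta_2^s=\Delta_1^s\,\Xi\big((2^{js}x_j)_j\big),\qquad s\in{\mathbb R}.
\end{equation}
We define
$$u(x)=\Xi(x)\Delta_2^\g .$$
Up to a scalar factor, $L_p(\tau)$ is a space of block diagonal matrices in
$S_p^N$ with $N\le|\Theta|2^{h(\P)+1}$.

\begin{lem}\label{clt}
Let $w=(w_j)\in H_J\ot M_{L,R}$ satisfy $\sum_jw_j^*w_j\le1$ and
$\sum_j2^{-j}w_jw_j^*\le1$. Let $\om$ be an invertible state on $R$, and put
$\Omega=\Delta_2\ot\om$. Then for every $t\ge1$ there is $Y$ with
$$\|Y\|_\infty\le t,\qquad
\|\Xi(w)\om^{1/2}-Y\Omega^{1/2}\|_2\lesssim t^{-1}+\ell^{-1/2}.$$
\end{lem}

\pf Theorem~\ref{trunc} applies to $2^{b/2}w_{a-b}$. It gives
$2^{b/2}U^{ab}w_{a-b}=Y_{ab}+E_{ab}$. Since $U^{ab}_y$ is isometric and
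$|J|\lesssim\ell$,
\begin{equation}\label{rc}
\sup_b\Big\|\sum_a\E(Y_{ab}^*Y_{ab})\Big\|\lesssim1,\qquad
\sup_a\Big\|\sum_b\E(Y_{ab}Y_{ab}^*)\Big\|\lesssim1 .
\end{equation}
Put $W_{ab}=2^{-b/4}Y_{ab}\om^{1/4}$. Let $W$ be the block matrix with blocks
$k^{-1/2}\sum_i\e_{abi}T_{g_i}W_{ab}$. By orthogonality of the signs,
$$\|\Xi(w)\om^{1/2}-W\Omega^{1/4}\|_2^2
=\frac1M\sum_{\P}\Tr\big(\om\,\E(E_{ab}^*E_{ab})\big)\lesssim\ell^{-1}.$$

We claim that $\|W\|_4\lesssim1$. Expanding the fourth power gives the usual
inequality
$$\EE\Big\|\sum_\iota\e_\iota X_\iota\Big\|_4^4\le
\Big\|\sum_\iota X_\iota^*X_\iota\Big\|_2^2
+2\Big\|\sum_\iota X_\iota X_\iota^*\Big\|_2^2,$$
which uses only 4-wise independence. Each of $a$ and $b$ takes at most $3M$
values. So it suffices to bound, in $L_2(\EE_y\ot\Tr)$, the sums
$$\sum_a\EE_iT_{g_i}(W_{ab}^*W_{ab})\quad(b\ \mbox{fixed}),\qquad
\sum_b\EE_iT_{g_i}(W_{ab}W_{ab}^*)\quad(a\ \mbox{fixed}).$$
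We have $\|W_{ab}\|_4\le D$. By \eqref{exp}, replacing $\EE_iT_{g_i}$ by
$1\ot\E$ therefore costs at most $|J|\eta D^2\lesssim1$. After this replacement,
the first sum has norm
$$\Big\|\om^{1/4}\sum_a\E(Y_{ab}^*Y_{ab})\,\om^{1/4}\Big\|_2\lesssim1.$$
The norm of the second is the supremum, over states $\sigma$ on $L$, of
$$\sum_b\EE_y\big\la2^{-a/2}\sigma^{1/2}Y_{ab},\ 2^{-b/2}Y_{ab}\om^{1/2}\big\ra .$$
By Cauchy--Schwarz, the square of this sum is at most
$$\sum_b\Tr\big(\sigma\,\E(Y_{ab}Y_{ab}^*)\big)\
\sum_b\Tr\big(\om\,\E(Y_{ab}^*Y_{ab})\big).$$
The first factor is bounded by \eqref{rc}. So is the second, by the same
reasoning, since $\E(Y_{ab}^*Y_{ab})\le2w_{a-b}^*w_{a-b}+2\ell^{-2}$. This proves
the claim.

At each point of $\Theta$ write $W=(WW^*)^{1/2}v$ with $\|v\|\le1$, and use
$F=F(WW^*,t^2\Omega^{1/2})$. Lemma~\ref{split} gives
$(1-F)(W\Omega^{1/4})=t(Gv)\Omega^{1/2}$ and
$\|F(W\Omega^{1/4})\|_2\le t^{-1}\|W\|_4^2$. Take $Y=tGv$.\cqd

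The construction is symmetric under transposition, which exchanges $a$ and $b$
and changes $j$ into $-j$. Hence the lemma has a left version, with a state on
$L$ and with $\Delta_1$.

\medskip

\n{\it Proof of Theorem~\ref{khin}.} Consider the $\tau$-preserving conditional
expectation which averages over $\Theta$, deletes the off-diagonal blocks and
takes normalized traces of the diagonal ones. It maps $u(x)^*u(x)$ to an
operator at most $\Delta_2^{2/p}\ot x^*x$. By concavity of $s\mapsto s^{p/2}$ we
get $\|u(x)\|_p\le3\|x\|_{c,p}$. By \eqref{mod} we get similarly
$\|u(x)\|_p\le3\|(2^{j\g}x_j)\|_{r,p}$. This proves the upper estimate.

For the lower estimate, let $\tn{x}=1$. Choose $z$ maximizing ${\rm Re}\la z,x\ra$
under the convex constraints
$$\|z^*z\|_{p'/2}\le1,\qquad\|\xi\|_{p'/2}\le1,\quad\mbox{where}\quad
\xi=\sum_j2^{-2j\g}z_jz_j^* .$$
By duality, $\la z,x\ra=1$. Let $p_0=1/(2\g)$ be the index conjugate to $p'/2$.
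The function $\|z^*z\|_{p'/2}$ is the maximum of $\Tr(fz^*z)$ over the positive
part of the unit ball of $S_{p_0}$. Its subgradients are thus the tensors $2zf$,
where $f$ attains this maximum. The second constraint is similar. So the
Kuhn--Tucker theorem gives $f,g\ge0$ with
$$x_j=z_jf+2^{-2j\g}gz_j,\qquad\Tr(fz^*z)=\|f\|_{p_0},\qquad
\Tr(g\xi)=\|g\|_{p_0}.$$
Pairing with $z$ shows that $\|f\|_{p_0}+\|g\|_{p_0}=1$. Put
$Z=\Xi(z)\Delta_2^{-\g}$, $\hat f=\Delta_2^{2\g}\ot f$ and
$\hat g=\Delta_1^{2\g}\ot g$. By \eqref{mod},
\begin{equation}\label{jordan}
u(x)=Z\hat f+\hat gZ,\qquad\tau(Z^*u(x))=1 .
\end{equation}

{\it The case $p=1$.} Choose an invertible state $\om\ge f/2$, and apply
Lemma~\ref{clt} to $z$. For a large universal $t$ and large $\ell$, we get
$Z=Y_1+E_1$ with $\|Y_1\|_\infty\le t$ and $\|E_1\hat f^{1/2}\|_2\le1/6$. The left
version, applied to $(2^{-j/2}z_j)$, gives $Z=Y_2+E_2$ with
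$\|Y_2\|_\infty\le t$ and $\|\hat g^{1/2}E_2\|_2\le1/6$. Consider the Hilbertian
seminorm
$$[X]=\big(\|X\hat f^{1/2}\|_2^2+\|\hat g^{1/2}X\|_2^2\big)^{1/2}.$$
By \eqref{jordan}, $[Z]=1$. By Lemma~\ref{glue}, ii), $Z=Y+E$ with
$\|Y\|_\infty\le4t$ and $[E]\le1/2$. Therefore
$$4t\|u(x)\|_1\ge|\tau(Y^*u(x))|\ge[Z]^2-[E][Z]\ge1/2 .$$

{\it The case $p>1$.} By symmetry, assume $\|f\|_{p_0}\ge1/2$. Let
$\om=(f/\|f\|_{p_0})^{p_0}$. Equality in H\"older's inequality gives
$z^*z=\om^{2/p'}$. So $\psi=z\om^\g$ satisfies $\psi^*\psi=\om$. In approximating
$\psi$ we may restrict to the support of $\om$.

Write $z_j=2^{j\g}\xi^{1/2}v_j$ with $\|v\|_r\le1$. For $t\ge1$ let $F_j,G_j$ be
the multipliers associated with $(\xi,\,t^22^{2j/p'}\om^{2/p'})$. Then
$$(1-F_j)\psi_j=w_j\om^{1/2},\qquad w_j=t2^{j/2}G_jv_j .$$
In \eqref{G} the dependence on $j$ is only through a scalar of modulus one. Hence
$\sum_j2^{-j}w_jw_j^*\le t^2$.

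To estimate the remainder, let $\alpha=\g p'=p'/2-1$ and
$\alpha_0=\min(\alpha,2)$. If an entry of $\psi_j$ corresponds to the eigenvalues
$s$ of $\xi$ and $s'$ of $\om$, put $Q=s(2^js')^{-2/p'}$. The multiplier $F_j$ on
this entry is at most $\min(1,Q/t^2)$. The squared moduli of the entries of
$\psi$ form a probability measure. For this measure, the mean of $Q^\alpha$ is
$$\sum_j2^{-2j\g}\Tr(\xi^\alpha z_jz_j^*)=\Tr\,\xi^{p'/2}\le1 .$$
It follows that $\sum_j\|F_j\psi_j\|_2^2\le t^{-2\alpha_0}$.

Fix $t$ large, depending only on $p$. By Lemma~\ref{glue}, i), we may modify $w$
so that in addition $\|w\|_c\le1$ and $\|\psi-w\om^{1/2}\|_2\le1/4$. Apply
Lemma~\ref{clt} to $w/t$, with a sufficiently large parameter. For
$\ell\ge\ell_0(p)$ we obtain $Y$ with $\|Y\|_\infty\lesssim_p1$ and
$\|\Xi(\psi)-Y\Omega^{1/2}\|_2\le1/2$. As $\|\Xi(\psi)\|_2=1$,
$$\frac12\le|\la Y\Omega^{1/2},\Xi(\psi)\ra|
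\le\|Y\Omega^{1/p'}\|_{p'}\|\Xi(\psi)\Omega^\g\|_p\lesssim_p\|Z\hat f\|_p .$$

Finally, $Z\hat f$ is obtained from $Z\hat f+\hat gZ$ by the Schur multiplier
$$\frac{s'}{s+s'}=\int_0^\infty1_{\{s'>\lambda s\}}\frac{d\lambda}{(1+\lambda)^2},$$
where $s,s'$ now denote eigenvalues of $\hat g,\hat f$, and $0/0=0$. This is an
average of triangular projections, which are uniformly bounded on $S_p$ for
$1<p<\infty$ \cite{GK}. Thus $\|Z\hat f\|_p\lesssim_p\|u(x)\|_p$, which completes
the proof.\cqd

\section{Embeddings}

In this section $n\ge4$, and $\nu(n)=2^{K(\log\log n)^3}$ with $K$ large enough.
Any two $n$-dimensional operator spaces are at completely bounded distance at
most $n$ \cite{P2}. So in proving upper estimates we may assume that $n$ is large
in terms of $p$.

\begin{thm}\label{kashin}
Let $1\le p<2$. There are $N\le n\nu(n)$ and scalars $v_{tk}$ such that, for all
matrices $x_1,\dots,x_n$ of any size,
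$$\Big(\sum_{t=1}^N\Big\|\sum_{k=1}^nv_{tk}x_k\Big\|_p^p\Big)^{1/p}\approx_p
\inf_{x_k=a_k+b_k}\Big\{\Big\|\Big(\sum_ka_k^*a_k\Big)^{1/2}\Big\|_p
+\Big\|\Big(\sum_kb_kb_k^*\Big)^{1/2}\Big\|_p\Big\}.$$
Thus $C_p^n+R_p^n$ embeds completely isomorphically into $\ell_p^N$, with a
constant depending only on $p$. It also embeds in this way into $S_p^{N'}$ with
$N'^2\le n\nu(n)$.
\end{thm}

\pf Let $\ell=\lceil\log n\rceil$. Apply Theorem~\ref{khin} to the patterns
$\{(\ell,\ell)\}$ and $\{(\lceil\ell/2\rceil,\lceil\ell/2\rceil)\}$. In both
cases $J=\{0\}$.\cqd

For $N\ge n\nu(n)$ put
$$\Lambda(n,N)=\log\Big(2+\frac{\log n}{\log(N/n)}\Big).$$

\begin{thm}\label{upper}
Let $1\le p<2$, and let $X$ be an $n$-dimensional quotient of a subspace of
$C_p\op_pR_p$. Then for $N\ge n\nu(n)$
$$c_p(X,N)\lesssim_p\Lambda(n,N)^{\frac1p-\frac12}.$$
\end{thm}

\pf Let $\ell=\lceil\log n\rceil$ and $J=\{-\ell,\dots,\ell\}$. We first embed $X$
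into $H_J$, equipped with the norms \eqref{Kf}. This is a quantitative form of
the decomposition in \cite{X1}.

The space $X$ is a subspace of a quotient $Q$ of $C_p\op_pR_p$, which may be
infinite dimensional. Give $Q$ its quotient Hilbert space structure, and take the
polar decompositions of the two components of the quotient map. We get positive
operators $A,B$ on $Q$ with $A^2+B^2=1$ such that
$$\|x\|_{S_p[Q]}\approx\inf\{\|y\|_{c,p}+\|z\|_{r,p}\ :\ x=Ay+Bz\}.$$
For $|j|<\ell$ let $P_j$ be the spectral projection on which
$2^{j\g}\le A/B<2^{(j+1)\g}$. Let $P_\ell$ and $P_{-\ell}$ correspond to the two
remaining ends, which include $\ker B$ and $\ker A$ respectively. Define bounded
operators
$$T_j=A^{-1}P_j\quad(j>-\ell),\qquad T_{-\ell}=2^{\ell\g}B^{-1}P_{-\ell}.$$
Since $\dim T_jX\le2^\ell$, we may regard $T_jX$ as a subspace of $H_j$. The
infimum defining $\tn{(T_jx)}$ is unchanged if the decompositions are taken in
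$T_jX$ or in any larger Hilbert spaces, because we can project orthogonally.

If $x=Ay+Bz$, then $T_jx=T_jAy+T_jBz$. The operators $T_jA$ and $2^{j\g}T_jB$ are
supported by $P_j$ and have norm at most $2$. So $\tn{(T_jx)}\lesssim\|x\|$.

Conversely, let $T_jx=x_j'+x_j''$ with $x_j',x_j''$ over $T_jX$. On such a space
the row and column norms differ by a factor at most $2^{\ell\g}$. At the cost of a
universal factor, we may therefore assume $x_\ell''=0$ and $x_{-\ell}'=0$. Then
$$x=A\sum_{j>-\ell}x_j'
+B\Big(2^{-\ell\g}x''_{-\ell}+\sum_{|j|<\ell}B^{-1}Ax_j''\Big).$$
This gives $\|x\|\lesssim\tn{(T_jx)}$.

It remains to embed $H_J$. Let $w=\min(\ell,\lfloor\frac12\log(N/n)\rfloor)$.
Divide $\{0,\dots,\ell\}$ into classes according to the value of $\ell-j$, and
attach to each class a set of integers $a$, as follows:
$$\begin{array}{ll}
0\le\ell-j<w:&\ell\le a<\ell+w;\\[1mm]
v\le\ell-j<2v\quad(v=w,2w,4w,\dots):\quad&\ell-v/2\le a\le\ell .
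\end{array}$$
For each nonempty class, the pairs $(a,a-j)$ form a pattern $\P$ with
$h(\P)\le\ell+w$. Indeed, in the second line $b=a-j\ge v/2$ and
$a+b=2a-j\ge\ell$. Moreover $M>v/2$, and $b$ takes at most $M+v\le3M$ values. The
first line is similar. For negative $j$ use the transposed patterns.

This partitions $J$ into $I\lesssim\Lambda(n,N)$ classes. Let $x^{(i)}$ be the
corresponding parts of $x$. Since $p/2\le1$,
$$\Big(\sum_i\|x^{(i)}\|_{c,p}^2\Big)^{1/2}\le\|x\|_{c,p}
\le\Big(\sum_i\|x^{(i)}\|_{c,p}^p\Big)^{1/p},$$
and the same holds for rows. Hence
$$\tn{x}\lesssim\Big(\sum_i\tn{x^{(i)}}^p\Big)^{1/p}\lesssim I^\g\,\tn{x}.$$
So the direct sum of the maps of Theorem~\ref{khin} has distortion
$\lesssim_pI^\g$. Its size is at most $I\,2^{\ell+w+O(\log^3\ell)}$. This is at
most $N$ if the constant in $\nu$ is large enough.\cqd

By \cite[Theorem~3.1]{X1}, the space $C_q$ is completely isometric to a quotient
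of a subspace of $C_p\op_pR_p$ for $p<q<p'$. Recall also that $R_q=C_{q'}$ and
$OH=C_2$. We now show that Theorem~\ref{upper} is optimal for all these spaces,
which completes the proof of \eqref{main}.

\begin{thm}\label{lower}
Let $1\le p<2$ and $p<q<p'$. Then for $N\ge n\nu(n)$
$$c_p(C_q^n,N)\approx_{p,q}\Lambda(n,N)^{\frac1p-\frac12}.$$
\end{thm}

Since $c_p(X,N)$ is nonincreasing in $N$, we obtain at once the following.

\begin{cor}
Let $1\le p<q\le2$, and let $(N_n)$ be a sequence of integers. Then
$\limsup_nc_p(C_q^n,N_n)<\infty$ iff $\liminf_n\log N_n/\log n>1$. The same holds
for $R_q^n$. If $N_n\le n\nu(n)$, the distortion is
$\gtrsim_{p,q}(\log\log n)^{1/p-1/2}$.
\end{cor}

The proof of Theorem~\ref{lower} uses the following factorization theorem. It is
due to Pisier \cite{P3} for $p=1$ and to Xu \cite{X2} for $p>1$ (see also
\cite[section~5]{X1}).

\begin{lem}\label{fact}
Let $1/q=(1-\theta)/p+\theta/p'$ with $0<\theta<1$. Let
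$v:S_{p'}^N\to C_{q'}^n$ be a complete contraction. Then there are positive $f,g$
of norm one in $S^N_{1/(2\g)}$ such that
$$\|v(y)\|\lesssim\|yf^{1/2}\|_2^{1-\theta}\,\|g^{1/2}y\|_2^\theta,
\qquad y\in S^N_{p'}.$$
\end{lem}

\n{\it Proof of Theorem~\ref{lower}.} Only the lower estimate remains. In this
proof constants may depend on $p$ and $q$. Let $\theta$ be as in the lemma.
Passing to a subspace, assume $n=2^\ell$. Put $h=\lfloor\log N\rfloor$ and
$w_0=h-\ell\gtrsim\log^3\ell$. We may assume that $\ell/w_0$ is large, for
otherwise the estimate is trivial. Let $u:C_q^n\to S_p^N$ satisfy
$\|u\|_{cb}\le1$ and $\|u^{-1}\|_{cb}\le D$.

{\it Step 1: blocks.} Apply Lemma~\ref{fact} to $u^*$. After complex conjugation,
we get $f,g$ such that
\begin{equation}\label{f1}
|\Tr(y^*u(x))|\lesssim\|x\|\,\|yf^{1/2}\|_2^{1-\theta}\|g^{1/2}y\|_2^\theta .
\end{equation}
Multiplying $u$ by unitaries on both sides, we may assume that $f$ and $g$ are
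diagonal with decreasing entries. Cut the row and column indices into the dyadic
intervals $[2^a,2^{a+1})$ and $[2^b,2^{b+1})$, $0\le a,b\le h$. Let $y^{ab}$
denote the blocks of a matrix $y$. Put
$$\alpha_a=2^ag_{2^a}^{1/(2\g)}+\frac1{h+1},\qquad
\beta_b=2^bf_{2^b}^{1/(2\g)}+\frac1{h+1}.$$
Then $\sum\alpha_a\le3$ and $\sum\beta_b\le3$. Inequality \eqref{f1} remains true
if $g$ and $f$ are increased on each dyadic interval to the constants
$$G_a=(2^{-a}\alpha_a)^{2\g},\qquad F_b=(2^{-b}\beta_b)^{2\g}.$$
Suppose $y$ is supported by a set $\mathcal S$ of blocks on which $F_b/G_a$ varies
by a factor at most $2$. Then the square of the right side of \eqref{f1} is
$\lesssim\|x\|^2\sum F_b^{1-\theta}G_a^\theta\|y^{ab}\|_2^2$. By duality,
\begin{equation}\label{band}
\sum_{\mathcal S}\frac{\|u(x)^{ab}\|_2^2}{F_b^{1-\theta}G_a^\theta}\lesssim\|x\|^2 .
\end{equation}
Define
$$\xi_{ab}^2=\frac1n\sum_{i=1}^n
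\frac{\|u(e_i)^{ab}\|_2^2}{F_b^{1-\theta}G_a^\theta}.$$
The map $x\mapsto u(x)^{ab}$ has rank at most $2^{a+b}$. Also
$\log(F_b/G_a)=2\g(a-b)+O(\log\ell)$. So \eqref{band} implies, for every interval
$\mathcal J$ of integers,
\begin{equation}\label{xi}
\xi_{ab}^2\lesssim2^{a+b-\ell},\qquad
\sum_{b-a\in\mathcal J}\xi_{ab}^2\lesssim|\mathcal J|+\log\ell .
\end{equation}

{\it Step 2: test elements.} Let $m=2^j\le n$. By interpolation between
$S_{p'}[C_{p'}]$ and $S_{p'}[R_{p'}]$, the tensor $\sum_{i\le m}e_{i1}\ot e_i$ has
norm at most $m^{1/2-\theta\g}$ in $S_{p'}[C_{q'}]$. By duality, its norm in
$S_p[C_q]$ is at least $m^{1/2+\theta\g}$. Let $S$ be a random subset of
$\{1,\dots,n\}$ with $m$ elements, and put
$$X=m^{-1/2}\sum_{i\in S}e_{i1}\ot u(e_i).$$
Then $\|X\|_p\ge m^{\theta\g}/D$.

Define $X^{ab}$ in the same way from $u(e_i)^{ab}$. Its rank is at most
$\min(2^{j+a},2^b)$, and
$\EE\|X^{ab}\|_2^2=F_b^{1-\theta}G_a^\theta\xi_{ab}^2$. We use
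$\|Y\|_p\le({\rm rank}\,Y)^\g\|Y\|_2$. With $k=b-a$ and
$c=\g\min(\theta,1-\theta)$, it gives
$$m^{-\theta\g}\big(\EE\|X^{ab}\|_p^p\big)^{1/p}
\le2^{-c|j-k|}\,\xi_{ab}\,(\alpha_a^\theta\beta_b^{1-\theta})^\g .$$
For fixed $k$, the $X^{ab}$ have disjoint rows and disjoint columns. Therefore,
for every $0\le j\le\ell$,
\begin{equation}\label{test}
\frac1D\le\sum_k2^{-c|j-k|}T_k,\qquad
T_k=\Big(\sum_{b-a=k}\xi_{ab}^p(\alpha_a^\theta\beta_b^{1-\theta})^{\g p}\Big)^{1/p}.
\end{equation}
By H\"older's inequality and \eqref{xi}, $T_k\lesssim(\log\ell)^{1/2}$.

{\it Step 3: choice of a scale.} Let $w$ be a power of $2$ with
$w_0\le w\le\ell/4$. There are $I\approx\Lambda(n,N)$ such values. Average
\eqref{test} over $2w<\ell-j\le3w$. The indices $k$ with $\ell-k\notin[w,4w]$
contribute $O(2^{-cw}\log\ell)$.

Among the other terms, those with $a<w/4$ have $a+b\le\ell-w/2$. By \eqref{xi}
they contribute $O(\ell2^{-w/4})$. Both errors are $O(1/\ell)$. The remaining
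pairs satisfy $w/4\le a\le5w$ and $h-b\le5w$. Apply H\"older's inequality, first
for fixed $k$ and then to the average over $k$, and use \eqref{xi}. We obtain
\begin{equation}\label{gam}
\frac1D\lesssim\Gamma_w^\g+\frac1\ell,\qquad
\Gamma_w=\frac1w\Big(\sum_{w/4\le a\le5w}\alpha_a^\theta\Big)
\Big(\sum_{h-b\le5w}\beta_b^{1-\theta}\Big).
\end{equation}
Put
$$A_w=\sum_{w/4\le a\le5w}\alpha_a,\qquad
B_w=\sum_{h-b\le5w}\beta_b\Big(\frac{h-b+1}w\Big)^{\theta/2}.$$
Since $w$ runs over powers of $2$, we have $\sum_w(A_w+B_w)\lesssim1$. By
H\"older's inequality, the first sum in $\Gamma_w$ is
$\lesssim w^{1-\theta}A_w^\theta$. The second is at most
$$B_w^{1-\theta}\Big(\sum_{i=1}^{5w+1}(w/i)^{(1-\theta)/2}\Big)^\theta
\lesssim w^\theta B_w^{1-\theta}.$$
Thus $\Gamma_w\lesssim A_w+B_w$, and so $\Gamma_w\lesssim1/I$ for some $w$. As
$I\le\ell$, \eqref{gam} gives $D\gtrsim I^\g$. This is the desired estimate.\cqd

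\end{document}
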